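# The Brownian noise limit of whispering gallery resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elasto-optic Brownian noise has been calculated to limit a CaF₂ whispering gallery sphere of radius 10 mm at 5 K to an Allan deviation of $10^{-16}$. We show that this figure belongs to the fundamental mode, and we determine the limit of the resonator itself. For a cubic or isotropic body of any shape, no mode or average of modes in one wavelength band is quieter than a floor set by the fluctuation of the total volume. The floor is sharp: an explicit combination of TE and TM modes of an isotropic sphere attains it at short wavelength. In crystalline CaF₂ an average of TE modes comes within 35% of it, which places the limit for the 10 mm sphere between $3.0\times10^{-19}$ and $4.1\times10^{-19}$. A single high-order mode already reaches $2.6\times10^{-18}$ or less. In a dispersive isotropic sphere, two wavelength bands can cancel the floor as well.

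## I. Introduction

The fluctuation-dissipation theorem [1,2] ties the frequency noise of an optical cavity to the losses of its material. In a whispering gallery resonator (WGR) at room temperature the main contribution is thermorefractive. It has been calculated [3–5] and observed [6,7], and compensation schemes exist [8]. On cooling it falls quickly, and the Brownian noise caused by mechanical loss remains.

Chijioke, Chen, Nevsky and Schiller [9] calculated this noise for the fundamental mode of CaF₂ resonators by finite elements. They found that strain-induced changes of the refractive index, the elasto-optic (EO) noise, far exceed the Brownian boundary (BB) noise. Their result scales with radius about as $R^{-0.9}$ and gives a lower limit of $10^{-16}$ for $R=10$ mm at 5 K. To our knowledge it is still the most complete treatment for WGRs. It uses a model load and a scalar elasto-optic coefficient, and it leaves open how quiet the resonator can be when other modes are used.

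Several relevant ideas come from other settings. Radiation pressure is the correct virtual load on a structured mirror [10], and electrostriction accompanies it inside a dielectric [11]. Strain and surface motion are correlated and can partly cancel [12]. For Fabry-Perot cavities, higher-order modes reduce mirror noise [13], bounds over all beam shapes are known [14], and auxiliary modes have been proposed to subtract 30–50% of the noise [15]. A uniform-pressure estimate of the BB noise alone appears in Ref. [9].

We show that the Brownian limit of a resonator of volume $V$ and bulk modulus $K$ is the Allan deviation

$$
\sigma_0=g\left[\frac{4\ln2}{9\pi}\,\frac{k_BT\phi}{KV}\right]^{1/2},\qquad g=1-h,\qquad h=\frac{n^2}{2}(p_{11}+2p_{12}).\tag{1}
$$

Here $\phi$ is the loss angle, $n$ the refractive index and $p_{ij}$ the elasto-optic constants. The lower bound follows from a short energy argument. Most of the work lies in showing that whispering gallery modes reach it, although they leave the core of the body dark. We prove this for isotropic spheres, and to within an explicit factor for cubic crystals.

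## II. Calculation

### A. Conjugate load

We consider a homogeneous, freely supported dielectric that is isotropic or has the cubic symmetry of CaF₂. Its stiffness tensor is $C$, and $K=(C_{11}+2C_{12})/3$. As in Ref. [9], we assume structural damping and Fourier frequencies $f$ far below the acoustic resonances. We neglect radiation leakage, and dispersion within one wavelength band.

A displacement $\mathbf u$ with strain $e$ moves the boundary and changes the inverse permittivity by $p:e$. First-order perturbation theory, with the moving-boundary formula of Ref. [16], gives the fractional frequency shift $y=-L[\mathbf u]$, where

$$
L[\mathbf u]=\oint q\,u_n\,dA-\int P:e\,dV,\tag{2}
$$

$$
q=\frac{(n^2-1)|\mathbf E_\parallel|^2+(1-n^{-2})|\varepsilon E_\perp|^2}{2\mathcal N},\qquad
P=\frac{n^2}{2}\,p:M,\qquad
M_{ij}=\frac{n^2\,\mathrm{Re}\,E_iE_j^*}{\mathcal N}.\tag{3}
$$

The normalization $\mathcal N=\int\varepsilon|\mathbf E|^2dV$ extends over all space. Equation (2) contains the BB and EO terms together with their correlation. Its body force is $\nabla\cdot P$, whereas Ref. [9] used a force proportional to the intensity.

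We call $I=\operatorname{tr}M$ the intensity. Its integral $\eta$ over the body is $1-O(\lambda/R)$ for a confined mode. For the uniform dilation $\mathbf u=\mathbf r$, the first term of Eq. (2) equals 1, by the scale invariance of Maxwell's equations. Since $\operatorname{tr}P=hI$,

$$
L[\mathbf r]=1-h\eta.\tag{4}
$$

Let $D[L]$ be twice the strain energy produced by the load $L$. The two variational principles of elasticity give

$$
D[L]=\max_{\mathbf u}\Big(2L[\mathbf u]-\int e:C:e\,dV\Big)=\min_\tau\int\tau:C^{-1}:\tau\,dV.\tag{5}
$$

The minimum is over stresses that satisfy $\int\tau:e\,dV=L[\mathbf u]$ for all $\mathbf u$. The form $D$ is quadratic and nonnegative, so $\sqrt D$ obeys the triangle inequality. Levin's method [2] gives the one-sided spectrum and the Allan variance,

$$
S_y(f)=\frac{2k_BT\phi}{\pi f}\,D,\qquad \sigma^2=\frac{4\ln2}{\pi}\,k_BT\phi\,D.\tag{6}
$$

We also allow readouts $y=\sum_iw_iy_i$ of several modes, with $\sum_iw_i=1$. Such a readout is $y_1$ corrected by the differences $y_i-y_1$. These are fluctuations of frequency ratios, so they can be measured without a better reference. The load is $\sum_iw_iL_i$.

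### B. Volume limit

Let $\Lambda[\mathbf u]=(3V)^{-1}\int\nabla\cdot\mathbf u\,dV$ be the uniform hydrostatic load. In a cubic or isotropic body of any shape it produces the displacement $\mathbf r/(9KV)$.

For any readout, put $\bar g=L[\mathbf r]=1-h\sum_iw_i\eta_i$. The load $L-\bar g\Lambda$ does no work on a uniform dilation, so it is orthogonal to $\Lambda$ in the form $D$. Hence

$$
D[L]=\frac{\bar g^2}{9KV}+D[L-\bar g\Lambda].\tag{7}
$$

If the weights are nonnegative and $0\le h\le1$, then $\bar g\ge g$. **Every mode and every average of modes therefore has $D\ge D_0\equiv g^2/(9KV)$, that is, $\sigma\ge\sigma_0$.**

For weights of either sign, $|\bar g-g|\le|h|\sum_i|w_i|(1-\eta_i)$. The bound then holds with a negligible correction as long as $\sum_i|w_i|\ll R/\lambda$.

The bound does not rely on a single loss angle. With a bulk loss angle $\phi_K(f)$ and arbitrary shear losses, the dissipated power is at least $\pi f\phi_K\int|\operatorname{tr}\tau|^2dV/(9K)$. Setting $\mathbf u=\mathbf r$ in the equilibrium condition fixes $\int\operatorname{tr}\tau\,dV=\bar g$. The Cauchy-Schwarz inequality then gives the same spectral bound with $\phi_K(f)$ in place of $\phi$.

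### C. Averages of modes in a sphere

We now take a sphere and measure lengths in units of $R$. Let $x=2\pi nR/\lambda\gg1$. With $\psi(r)=rj_l(\kappa r)$ and the vector spherical harmonics $\mathbf X_{lm}$, the interior fields are

$$
\mathbf E_{\rm TE}\propto\frac{\psi}{r}\mathbf X_{lm},\qquad
\mathbf E_{\rm TM}\propto i\sqrt{l(l+1)}\,\frac{\psi}{r^2}Y_{lm}\hat{\mathbf r}+\frac{\psi'}{r}\,\hat{\mathbf r}\times\mathbf X_{lm}.
$$

Strain-induced couplings between different $m$ are far smaller than an optical linewidth, so a laser matched to one mode reads the shift (2).

For $1/n<c<1$, choose $l=\lfloor cx\rfloor$ and the resonance with $\kappa$ closest to $x$. Successive radial orders are spaced by about $\pi/\sqrt{1-c^2}$, so $\kappa=x+O(1)$ and all these modes lie in one narrow band. The caustic radius is $c+O(1/x)$. The condition $c>1/n$ ensures total internal reflection.

Give equal weight to the $2l+1$ values of $m$. The result is rotationally invariant, so $q=1/(3V)$ exactly, and

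$$
M=M_{rr}\,\hat{\mathbf r}\hat{\mathbf r}+\tfrac12(I-M_{rr})(\mathbb 1-\hat{\mathbf r}\hat{\mathbf r}).
$$

Apart from its radial fringes, the Debye approximation to $\psi$ gives, for $r>c$,

$$
I_c(r)=\frac{1}{4\pi r\sqrt{1-c^2}\sqrt{r^2-c^2}},\qquad
M_{rr}=\begin{cases}0&\text{(TE)},\\ c^2I_c/r^2&\text{(TM)}.\end{cases}\tag{8}
$$

Next average over $c$ with a bounded weight density $w(c)$ supported in a closed subinterval of $(1/n,1)$. Appendix B shows that, as $x\to\infty$, the exact averaged $M$ converges in mean square to the average of Eq. (8). By Eq. (5), mean-square convergence of $M$ implies convergence of $D$.

Any smooth profile $\mathcal I(r)$ that vanishes for $r\le\beta$, with $\beta>1/n$, can be produced in this way. The equation $\int wI_c\,dc=\mathcal I$ is Abel's equation, with the solution

$$
w(c)=8\sqrt{1-c^2}\;\frac{d}{dc}\int_\beta^c\frac{r^2\,\mathcal I(r)}{\sqrt{c^2-r^2}}\,dr.\tag{9}
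$$

Each $I_c$ has unit integral, so $\int w\,dc=\int\mathcal I\,dV$. We cut $w$ off at $c=1-\delta$ and renormalize the total weight. This changes the profile uniformly by an amount that vanishes with $\delta$, and we remove the cutoff after taking $x\to\infty$.

### D. Isotropic sphere

Let the material be isotropic with $p_{11}\ne p_{12}$. Put $a=n^2p_{11}/2$ and $b=n^2p_{12}/2$. Then $h=a+2b$ and $P=bI\,\mathbb 1+(a-b)M$.

The idea is to mix the polarizations so that the light exerts no force in the interior. For a rotationally invariant tensor, $\nabla\cdot P=0$ reads

$$
(r^3P_{rr})'=r^2\operatorname{tr}P=h\,r^2I.\tag{10}
$$

Choose any smooth total intensity $I(r)$ that vanishes for $r\le\beta$ and has unit integral. Equation (10) holds if

$$
M_{rr}(r)=\frac{1}{a-b}\left[\frac{h}{r^3}\int_0^rI(r')\,r'^2dr'-bI(r)\right].\tag{11}
$$

Only TM modes contribute to $M_{rr}$. For each of them, Eq. (8) gives $r^3(I_c-M_{rr})\propto\sqrt{r^2-c^2}$. Differentiating and summing over $c$, we find that any TM mixture satisfies

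$$
\big[r^3(I_{\rm TM}-M_{rr})\big]'=r^2I_{\rm TM}.\tag{12}
$$

This relation determines $M_{rr}$ from $I_{\rm TM}$, since both vanish in the core. Substitution shows that the required $M_{rr}$ results from

$$
I_{\rm TM}=M_{rr}+\frac1{r^2}\int_0^rM_{rr}(r')\,r'dr',\qquad I_{\rm TE}=I-I_{\rm TM}.\tag{13}
$$

Both profiles are smooth and vanish for $r\le\beta$. Equation (9) therefore supplies bounded weights for them, of either sign, with total weight 1.

At the surface, Eq. (10) gives $P_{rr}(1)=h/(4\pi)=h/(3V)$. The volume term of Eq. (2) then integrates by parts to $-h\Lambda$, and the surface term is $\Lambda$. Thus

$$
L\to g\Lambda,\qquad \sigma/\sigma_0\to1.\tag{14}
$$

**The limit (1) is attained.** The combination responds to the total volume change and to no other deformation, even though the light occupies only a shell.

This also shows that the restriction to one band is necessary. Dispersion multiplies Eq. (2) by $n/n_g$, where $n_g$ is the group index. In two bands the construction therefore gives loads $g_1\Lambda$ and $g_2\Lambda$, with $g_j=(n/n_g)(1-h)$ evaluated in band $j$. If $g_1\neq g_2$, the readout

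$$
y=\frac{g_2y_1-g_1y_2}{g_2-g_1}
$$

has total weight 1 and limiting load zero. Its Brownian noise is a vanishing fraction of $\sigma_0$, at the price of large weights. The principle is that of two-color refractometry [17].

### E. Cubic crystals

A cubic crystal is optically isotropic, so Sec. II C still applies. Setting $\eta=1$, we split the excess load in Eq. (7) as $L-g\Lambda=L_B+L_E$, with

$$
L_B=\oint\Big(q-\frac1{3V}\Big)u_n\,dA,\qquad
L_E=-\int\Big(P-\frac{h\,\mathbb 1}{3V}\Big):e\,dV.
$$

The stress $\tau=h\mathbb 1/(3V)-P$ is admissible for $L_E$ in Eq. (5). In the crystal axes,

$$
\tau:C^{-1}:\tau=\frac{(\operatorname{tr}\tau)^2}{9K}+\frac{\sum_i(\tau_{ii}-\frac13\operatorname{tr}\tau)^2}{C_{11}-C_{12}}+\frac{\sum_{i\ne j}\tau_{ij}^2}{2C_{44}}.\tag{15}
$$

Let $M^d$ be the traceless part of $M$. The elasto-optic tensor multiplies its diagonal entries by $p_{11}-p_{12}$ and its other entries by $2p_{44}$. With the concentration factor $F=V\int I^2dV$, we obtain

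$$
9KV\,D[L_E]\le h^2(F-1)+sV\int|M^d|^2dV,\tag{16}
$$

$$
s=\frac{9Kn^4}{4}\max\left\{\frac{(p_{11}-p_{12})^2}{C_{11}-C_{12}},\ \frac{2p_{44}^2}{C_{44}}\right\}.
$$

For a rotationally invariant average of TE modes, $L_B=0$ and $|M^d|^2=I^2/6$. Therefore

$$
\frac{\sigma^2}{\sigma_0^2}\le1+\frac{h^2(F-1)+sF/6}{g^2}.\tag{17}
$$

To make $F$ small we fill the shell $\beta<r<1$ with $I=1/[2\pi r(1-\beta^2)]$. Equation (9) and direct integration give

$$
w(c)=\frac{4c}{\pi(1-\beta^2)}\sqrt{\frac{1-c^2}{c^2-\beta^2}},\qquad
F=\frac{4}{3(1-\beta)(1+\beta)^2}.\tag{18}
$$

These weights are positive. Truncating them near both endpoints gives profiles that increase to the bounded function $I$, and so converge to it in mean square. Equation (17) thus holds in the limit, with a right-hand side independent of $R$ and $\lambda$.

### F. Single modes and small sets of modes

For the modes of one TE multiplet, that is, fixed $l$ and radial order, $F$ is a product of a radial factor $F_r$ and an angular factor. Write $F_a$ for the mean of the angular factor over $m$. Appendix C gives, for $l\to\infty$ at fixed $c$,

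$$
F_r\simeq\frac{2\ln(32l)+2\gamma+3\ln\frac{1-c}{1+c}}{12c(1-c^2)},\qquad
F_a\simeq\frac{\ln(32l)+\gamma-\frac43}{\pi},\tag{19}
$$

where $\gamma$ is Euler's constant. It also shows that the mean of $9KV\,D[L_B]$ is asymptotically at most $\pi K/(6\mu)$, where

$$
\mu=\min\{C_{44},\ (C_{11}-C_{12})/2,\ 3K/8\}.
$$

Since $M$ is positive semidefinite, $|M^d|^2\le2I^2/3$. Equations (7) and (16) and the triangle inequality then bound the mean over $m$:

$$
\frac{\langle\sigma^2\rangle}{\sigma_0^2}\lesssim1+\frac1{g^2}\left[\sqrt{h^2(F-1)+\tfrac23sF}+\sqrt{\frac{\pi K}{6\mu}}\right]^2,\qquad F=F_rF_a.\tag{20}
$$

At least one mode of the multiplet satisfies this bound, and at least half of them satisfy it to within a factor of 2. **A single mode can therefore have $\sigma=O(R^{-3/2}\ln x)$.**

The averages of Secs. II D and II E can be thinned by random sampling, an argument due to Maurey [18]. Draw $N$ modes independently with probabilities $w_i$ and average them equally. Because $D$ is quadratic,

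$$
\langle D\rangle=\Big(1-\frac1N\Big)D\Big[\sum_iw_iL_i\Big]+\frac1N\sum_iw_iD[L_i].\tag{21}
$$

Some set of $N$ modes does at least this well. For signed weights, sample the positive and negative parts separately. The mean single-mode $D$ is $O(D_0\ln^2x)$ for both polarizations (Appendix C), so the excess is $O(D_0\ln^2x/N)$. Any $N\gg\ln^2x$ therefore suffices to reach the limits (14) and (17).

## III. Simple estimates

For a comparison within one model, we apply Eq. (5) to the fundamental mode studied in Ref. [9], with the resonator axis along [111].

*Lower estimate* – The polarization $\hat{\mathbf e}$ is axial (TE) or radial (TM), and $P=I\Pi$ with $\Pi=(n^2/2)\,p:\hat{\mathbf e}\hat{\mathbf e}$. Take a radial trial displacement that vanishes below the mode and has $\partial_ru_r\propto I$. Optimizing its amplitude gives

$$
D\gtrsim\frac{\Pi_{rr}^2}{C_{rrrr}V_{\rm eff}},\qquad V_{\rm eff}=\Big(\int I^2dV\Big)^{-1}.\tag{22}
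$$

For this cut, $C_{rrrr}=(C_{11}+C_{12}+2C_{44})/2$, and

$$
\Pi_{rr}^{\rm TE}=\frac{n^2}{6}(p_{11}+2p_{12}-2p_{44}),\qquad
\Pi_{rr}^{\rm TM}=\frac{n^2}{4}(p_{11}+p_{12}+2p_{44}).
$$

For $R=10$ mm, the fitted widths of Ref. [9] are $d_z=42\ \mu$m and $d_\rho=5.0\ \mu$m. These are $1/e$ intensity half-widths, since $R/\sqrt l=42\ \mu$m. Hence $V_{\rm eff}\simeq4\pi^2Rd_zd_\rho=8.3\times10^{-11}$ m³. The terms omitted from Eq. (22) are of relative order $(d_\rho/d_z)^2$ and $d_\rho/(R\Pi_{rr})$, a few percent at most. At 5 K we find $\sigma\gtrsim4\times10^{-17}$ for TE and $6\times10^{-17}$ for TM.

*Upper estimate* – The trial stress $-P$ bounds the EO part of $D$ by $\Pi:C^{-1}:\Pi/V_{\rm eff}$. Equation (15) gives $9K\,\Pi:C^{-1}:\Pi=0.333$ for TE and $0.354$ for TM. The boundary term adds at most about $3\times10^{-18}$ to $\sigma$ [9], so $\sigma\lesssim8\times10^{-17}$ in both cases.

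The model load of Ref. [9] thus gives the right order of magnitude for the fundamental mode. The much lower values found below come from the choice of modes.

## IV. Results

Table I evaluates the bounds for the sphere of Ref. [9] at $\lambda=1565$ nm, where $x=5.74\times10^4$. We take $c=\beta=0.71$, just above $1/n=0.699$. The least confined multiplet then has $l=4.08\times10^4$. Its tunneling exponent,

$$
2l\left[\operatorname{arccosh}(nc)-\sqrt{1-(nc)^{-2}}\right],
$$

is about 140, so leakage is negligible. Equation (19) gives $F_r=5.68$ and $F_a=4.24$, and Eq. (18) gives $F=1.572$.

**Table I.** Brownian Allan deviation of a CaF₂ sphere with $R=10$ mm, $T=5$ K and $\phi=2\times10^{-8}$.

| Readout | Source | $\sigma/\sigma_0$ | $\sigma$ |
|---|---|---|---|
| Fundamental mode | Ref. [9] | about 300 | $1\times10^{-16}$ |
| Fundamental mode | Sec. III | about 140–270 | $(4\text{–}8)\times10^{-17}$ |
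| One TE mode, $c=0.71$ | Eq. (20) | $\lesssim8.6$ | $\lesssim2.6\times10^{-18}$ |
| Ten modes of that multiplet | Eq. (21) | $\lesssim3.7$ | $\lesssim1.1\times10^{-18}$ |
| The whole multiplet | Eq. (17), $F=F_r$ | $\lesssim2.6$ | $\lesssim7.7\times10^{-19}$ |
| TE average over the shell | Eqs. (17), (18) | $\lesssim1.35$ | $\lesssim4.1\times10^{-19}$ |
| Any mode or average | Eq. (7) | $\ge1$ | $\ge3.0\times10^{-19}$ |

The last row involves no short-wavelength approximation. The four rows above it are large-$x$ forms of the upper bounds, and we have not evaluated their finite-$x$ corrections. All entries scale as $(T\phi)^{1/2}$, so the ratios are unaffected by the uncertainty in $\phi$.

The best average lies more than 200 times below the limit of Ref. [9], and about 100 times below our own lower estimate for the fundamental mode. A single mode gains factors of about 40 and 15, respectively. The gain grows with size, because the averaged noise scales as $R^{-3/2}$ rather than $R^{-0.9}$.

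For comparison, Ref. [9] concluded that reaching $4\times10^{-17}$ calls for a radius of at least 50 mm and a temperature of at most 100 mK. One high-order mode of the 10 mm sphere is an order of magnitude below that level at 5 K.

## V. Conclusion

Within one wavelength band, the Brownian frequency noise of a homogeneous cubic or isotropic resonator is bounded below by the fluctuation of its total volume, Eq. (1). Whispering gallery modes attain this bound in an isotropic sphere, where two bands can also cancel it. For a CaF₂ sphere the optimum lies within 35% of the bound. Its exact position in that interval remains open.

These statements concern Brownian noise from bulk loss. We have not treated thermorefractive noise for the new readouts, surface and support losses, or detection noise. Selecting individual high-order modes from the dense spectrum of a large sphere is also an experimental task. The results show that the elasto-optic effect does not prevent a centimeter-scale cryogenic WGR from reaching the $10^{-19}$ range.

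## Appendix A: Material properties

We use the CaF₂ values compiled in Ref. [9].

| Quantity | Value |
|---|---|
| $n$ | 1.43 |
| $C_{11},\ C_{12},\ C_{44}$ | 164, 53.0, 33.7 GPa |
| $p_{11},\ p_{12},\ p_{44}$ | 0.039, 0.223, 0.051 |
| $K,\ \mu$ (derived) | 90.0, 33.7 GPa |
| $h,\ g,\ s$ (derived) | 0.496, 0.504, 0.258 |

## Appendix B: Short-wavelength limit

Let $M_c$ be the exact multiplet average and $\bar M_c$ its form (8). Put $\epsilon=x^{-1/3}$ and $\nu=l+\frac12$. The Debye and uniform Airy expansions of $j_l$ and its derivative [19] give the following, uniformly for $c$ in the support of $w$.

- For $r<c-\epsilon$, $M_c$ is exponentially small.
- For $|r-c|\le\epsilon$, $|M_c|=O\big((|r-c|+x^{-2/3})^{-1/2}\big)$.
- For $r>c+\epsilon$, $M_c=\bar M_c+N_c\cos2\Theta_c+O(x^{-1/2}I_c)$. Here $\Theta_c'=\sqrt{\kappa^2-\nu^2/r^2}$, and $N_c$ is $(r-c)^{-1/2}$ times a smooth bounded tensor.

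Integrate over $c$ against $w$ at fixed $r$. The zone $|r-c|\le\epsilon$ contributes $O(\epsilon^{1/2})$ to both $M_c$ and $\bar M_c$. The Debye remainder contributes $O(x^{-1/2})$.

It remains to bound the fringes $\Phi_c=N_c\cos2\Theta_c$, taken to be zero for $r\le c+\epsilon$. We have

$$
\Big\|\int w\,\Phi_c\,dc\Big\|^2=\iint w(c_1)w(c_2)\,\langle\Phi_{c_1},\Phi_{c_2}\rangle\,dc_1dc_2 .
$$

Since $\|\Phi_c\|^2=O(\ln x)$, pairs with $|c_1-c_2|\le\epsilon$ contribute $O(\epsilon\ln x)$.

For the other pairs, the derivatives $\Theta_{c_1}'\pm\Theta_{c_2}'$ are monotonic on the common support and exceed a constant times $x\epsilon$ in magnitude. The product of the amplitudes has maximum and total variation $O(1/\epsilon)$. One integration by parts gives $\langle\Phi_{c_1},\Phi_{c_2}\rangle=O(x^{-1}\epsilon^{-2})$.

The total mean-square error is therefore $O(x^{-1/3}\ln x)$, which tends to zero.

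## Appendix C: Single-mode integrals

*Radial factor* – For a TE mode, $I=\psi^2|\mathbf X_{lm}|^2/(r^2\int\psi^2dr)$, so

$$
F_r=\frac{\int_0^1\psi^4r^{-2}dr}{3\big(\int_0^1\psi^2dr\big)^2}.
$$

Normalize $\psi\simeq\sqrt2\,(1-c^2/r^2)^{-1/4}\cos\Theta_c$. Then $\int\psi^2dr\to\sqrt{1-c^2}$, and $\psi^4/r^2$ has the fringe average $3/[2(r^2-c^2)]$. Near the caustic, $\psi\propto\mathrm{Ai}((c-r)/d)$ with $d=c(2l^2)^{-1/3}$.

The transform $\int\mathrm{Ai}^2(t)e^{zt}dt=e^{z^3/12}/(2\sqrt{\pi z})$, valid for $\mathrm{Re}\,z>0$ [20], and Parseval's theorem give

$$
\int\mathrm{Ai}^4(t)\,e^{2\alpha t}dt=\frac{e^{5\alpha^3/12}}{8\pi^2}K_0(\alpha^3/4).
$$

The fringe average of $\mathrm{Ai}^4(-t)$ is $3/(8\pi^2t)$. Letting $\alpha\to0$ in the last formula fixes the constant in

$$
\int_{-t_0}^\infty\mathrm{Ai}^4dt=\frac{3}{8\pi^2}\Big(\ln t_0+2\ln2+\frac{2\gamma}{3}\Big)+o(1).
$$

The caustic thus acts as a cutoff at $r-c=d\,e^{-2\gamma/3}/4$. Integrating the fringe average from there to $r=1$ gives $F_r$ in Eq. (19).

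*Angular factor* – Expand $4\pi|\mathbf X_{lm}|^2=\sum_J(2J+1)c_JP_J(\cos\theta)$. The function $|\mathbf X_{lm}|^2$ is the mean of the squared moduli of the harmonics of spin $\pm1$. Only even $J$ occur, and the triple-product integral [21] gives

$$
|c_J|=(2l+1)\left|\begin{pmatrix}l&l&J\\ m&-m&0\end{pmatrix}\begin{pmatrix}l&l&J\\ 1&-1&0\end{pmatrix}\right|.
$$

The squares of the first symbol sum over $m$ to $1/(2J+1)$. For $J=2j$, the closed form of the second symbol [21] then gives

$$
H_j\equiv\big\langle(4j+1)c_{2j}^2\big\rangle_m=\left[1-\frac{j(2j+1)}{l(l+1)}\right]^2\frac{(2l+1)\,A_j^2A_{l-j}}{(2l+2j+1)\,A_{l+j}},
$$

where $A_j=4^{-j}\binom{2j}{j}$. By Parseval's theorem, $F_a=\langle4\pi\int|\mathbf X_{lm}|^4d\Omega\rangle_m=\sum_{j=0}^lH_j$.

With $t=j/l$, Stirling's formula gives $H_j\simeq A_j^2(1-2t^2)^2/\sqrt{1-t^2}$. Also $A_j^2\simeq1/(\pi j)$ for large $j$, and $\sum_{j=0}^lA_j^2=(\ln16l+\gamma)/\pi+o(1)$ [22]. The remaining terms tend to

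$$
\frac1\pi\int_0^1\left[\frac{(1-2t^2)^2}{\sqrt{1-t^2}}-1\right]\frac{dt}{t}=\frac{\ln2-\frac43}{\pi},
$$

which gives $F_a$ in Eq. (19).

*Boundary load* – For a TE mode, $q=|\mathbf X_{lm}|^2$. The crystal is at least as stiff as the isotropic solid with shear modulus $\mu$ and bulk modulus $8\mu/3$, whose Poisson ratio is $1/3$. By Eq. (5), replacing the crystal by this solid can only increase $D$.

In the classical solution for an isotropic sphere [23], a normal traction $P_J(\cos\theta)$ produces the surface displacement $u_r=\chi_JP_J/(2\mu)$. For Poisson ratio $1/3$ and $J\ge2$,

$$
\chi_J=\frac{4J^2+J-1}{(J-1)(3J^2+5J+4)}\le\frac{4}{3J}.
$$

The inequality reduces to $5J^2-J-16\ge0$. Summing over $J$,

$$
9KV\langle D[L_B]\rangle_m\le\frac K\mu\sum_{j\ge1}\frac{H_j}{j}\ \longrightarrow\ \frac K\mu\sum_{j\ge1}\frac{A_j^2}{j}\le\frac{\pi K}{6\mu}.
$$

In the limit we used that $H_j=O(A_j^2)$ for $j\le l/2$, and that larger $j$ contribute $O(1/l)$. The last step uses $A_j^2\le1/(\pi j)$.

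For a TM mode, both $I$ and $q$ are combinations of $|\mathbf X_{lm}|^2$ and $|Y_{lm}|^2$, and the radial factors obey the envelope of Appendix B. The coefficients $H_j$ for $|Y_{lm}|^2$ are those above without the squared bracket. The same sums therefore give $\langle D\rangle_m=O(D_0\ln^2x)$.
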